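\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[VSS with radially harmonic curvature]
{Vacuum static spaces with radially harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{vacuum static space, harmonic curvature, Cotton tensor, minimal foliation}
\subjclass[2020]{Primary 53C21; Secondary 53C12, 53C25, 83C20}

\begin{abstract}
We extend the classification of vacuum static spaces with harmonic curvature, due to Kim-Shin, Li and Kim, to spaces whose Cotton tensor only satisfies $C(\cdot,\cdot,\nabla f)=0$. A complete space of this kind with nonnegative scalar curvature has harmonic curvature. For negative scalar curvature there is exactly one further type, which occurs in every dimension $n\geq4$. We also construct, for every $n\geq5$, compact counterexamples to the Fischer-Marsden conjecture which show that the condition cannot be relaxed to $C(\nabla f,\cdot,\cdot)=0$.
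\end{abstract}

\maketitle

\section{Introduction}

A {\it vacuum static space} is a connected Riemannian manifold $(M^n,g)$, $n\geq3$, together with a nonconstant smooth function $f$, the lapse, which solves
\begin{equation}\label{static}
\Hess f=f(Rc-\lambda g),\qquad \lambda:=\frac{R}{n-1}.
\end{equation}
(A nonzero constant solves \eqref{static} exactly when $g$ is Ricci flat.) The scalar curvature $R$ of such a space is constant, and it is positive if $M$ is compact \cite{Bo,FM,Co}. Equation \eqref{static} describes the time slices of static Einstein space-times. It also describes the metrics at which the linearized scalar curvature map is not surjective, and this is the origin of the following conjecture \cite{FM}.

\medskip
\noindent\textbf{Fischer-Marsden Conjecture.}
\emph{If a vacuum static space is compact, then its metric is Einstein.}

\medskip
Kobayashi \cite{Ko} and Lafontaine \cite{La} disproved the conjecture in the course of classifying the locally conformally flat spaces. Their curvature hypothesis has since been weakened in several steps. Qing-Yuan \cite{QY} treated Bach-flat spaces. Spaces with harmonic curvature were classified by Kim-Shin \cite{KS} for $n=4$, by Li \cite{Li} in the complete case for $n\geq5$, and by Kim \cite{Kim}, locally and globally, for all $n\geq 3$. Other conditions are known to lead back to this class. Among them are zero radial Weyl curvature on a compact space \cite{BBBV,Ye1}, and the vanishing of the complete divergences of both the Weyl and the Bach tensor when $f$ has compact level sets \cite{HY}, in each case for $n\geq5$. Recent rigidity theorems assume a closed conformal vector field \cite{Ye2}, a cyclic parallel Ricci tensor \cite{Zh}, or nonnegative sectional curvature \cite{YH}.

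Since $R$ is constant, the Cotton tensor of a vacuum static space is
\[
C(X,Y,Z)=(\nabla_ZRc)(X,Y)-(\nabla_YRc)(X,Z),
\]
and harmonic curvature means $C=0$. We say that $(M,g,f)$ has {\it radially harmonic curvature} if
\begin{equation}\label{rad}
C(\cdot,\cdot,\nabla f)=0.
\end{equation}
At each point this places at most $n(n-1)$ linear conditions on the $n(n^2-4)/3$ independent components of $C$. The analogous condition with a closed conformal vector field in place of $\nabla f$ was used by Ye \cite{Ye2}.

In this paper we carry out the classification under \eqref{rad} alone. One new object enters the answer. Let $(N,g_N)$ be a Riemannian manifold with an orthogonal splitting $TN=V_0\oplus V_1$, and write $g_N=g_0+g_1$ accordingly. We call $N$ an {\it Einstein net of type $(\lambda,\mu)$} if $V_0$ and $V_1$ are integrable with minimal leaves and
\begin{equation}\label{net}
Rc(g_0+xg_1)=\lambda g_0+\mu g_1\qquad\text{for every constant }x>0.
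\end{equation}
The net is {\it trivial} if $V_0$ and $V_1$ are parallel, in which case it is locally a product of Einstein manifolds. We allow $V_0=0$, and a factor of a product may be a point. We write $\mathbb M^r(\kappa)$ for the simply connected space form of dimension $r$ and curvature $\kappa$, with $\mathbb M^1(\kappa)=\mathbb R$.

\begin{theorem}\label{complete}
Let $(M^n,g,f)$, $n\geq3$, be a complete vacuum static space with radially harmonic curvature. Then its universal cover, with the lifted lapse, belongs to one of the following types.

\smallskip
{\rm (i)} A Riemannian product $\mathbb M^r(\lambda/r)\times N_0^{n-r}$ with $1\leq r\leq n$, where $Rc(g_0)=\lambda g_0$ on $N_0$. The lapse is a solution of $\Hess f=-\frac{\lambda}{r}fg$ on the first factor.

\smallskip
{\rm (ii)} A Riemannian product $(\mathbb R\times N_1^m,\,ds^2+h^2(s)g_1)\times N_0^{n-m-1}$ with $1\leq m\leq n-1$, where $Rc(g_0)=\lambda g_0$ on $N_0$ and $Rc(g_1)=\mu g_1$ on $N_1$.

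\smallskip
{\rm (iii)} A manifold $(\mathbb R\times N^{n-1},\,ds^2+g_0+h^2(s)g_1)$ with $R<0$, where $N$ is a complete nontrivial Einstein net of type $(\lambda,\mu)$ and $m=\operatorname{rank}V_1$.

\smallskip
\noindent In {\rm (ii)} and {\rm (iii)}, $f=ch'$ for a constant $c\neq0$, and $h$ is a positive solution on $\mathbb R$, with $h''\not\equiv0$, of
\begin{equation}\label{h}
2hh''+(m-1)(h')^2+\lambda h^2=\mu .
\end{equation}
Conversely, all these are vacuum static spaces with radially harmonic curvature. Types {\rm (i)} and {\rm (ii)} have harmonic curvature and type {\rm (iii)} does not. In particular, if $R\geq0$, then $(M,g)$ has harmonic curvature.
\end{theorem}

Types (i) and (ii) make up the classification of \cite{KS,Li,Kim}, which is not used in our proof. For compact spaces the result reads as follows.

\begin{theorem}\label{cpt}
A compact vacuum static space $(M^n,g,f)$, $n\geq3$, with radially harmonic curvature has harmonic curvature. It is a quotient of one of the following spaces, in which $N_0$ and $N_1$ are compact Einstein manifolds with constants $\lambda>0$ and $\mu>0$:

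\smallskip
{\rm (i)} $\mathbb R\times N_0^{n-1}$, or $\mathbb S^r(\lambda/r)\times N_0^{n-r}$ with $2\leq r\leq n$;

\smallskip
{\rm (ii)} $(\mathbb R\times_hN_1^m)\times N_0^{n-m-1}$, where $m\geq2$ and $h$ is a nonconstant periodic solution of \eqref{h}.
\end{theorem}

Up to sign, there is just one other way to insert $\nabla f$ into $C$. The resulting condition $C(\nabla f,\cdot,\cdot)=0$ follows from \eqref{rad} and says that $\nabla f$ is a Ricci-eigenvector (Lemma \ref{eigen}). It does not suffice, even on compact manifolds.

\begin{theorem}\label{examples}
For every $n\geq5$ there is a compact $n$-dimensional vacuum static space with $C(\nabla f,\cdot,\cdot)=0$ whose curvature is not radially harmonic, and hence not harmonic. Such spaces exist on $\mathbb S^1\times N_1^p\times N_2^q$ whenever $N_1$, $N_2$ are compact Einstein manifolds of positive scalar curvature and $p+q\leq8$.
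\end{theorem}

\begin{remark}
Type (iii) occurs in every dimension $n\geq4$ (Section \ref{exs}). It is empty for $n=3$, and for $n=4$ it consists of exactly two metrics for each $R<0$ (Theorem \ref{four}). For $n\geq5$ we do not list the Einstein nets, just as the Einstein factors in (i) and (ii) are not listed. A version of Theorem \ref{complete} without completeness is Theorem \ref{local}.
\end{remark}

\begin{remark}
The spaces in Theorem \ref{examples} are counterexamples to the Fischer-Marsden conjecture which do not appear in \cite{Ko,La,QY,KS,Li,Kim}. Other compact examples outside those lists come from B\"ohm's Einstein metrics \cite{Boh}, by an observation of Gibbons-Hartnoll-Pope \cite{GHP}. The point of Theorem \ref{examples} is the additional condition on $C$. Its proof uses the low-dimensional oscillation phenomenon found by B\"ohm.
\end{remark}

Section \ref{pre} collects formulae and examples. In Section \ref{basic} we integrate \eqref{rad} along the gradient lines of $f$. Section \ref{two} contains the main step, namely that a level set of $f$ cannot have two different nonzero principal curvatures. The remaining cases are described in Section \ref{one}. We prove Theorems \ref{complete} and \ref{cpt} in Section \ref{global}, and Theorem \ref{examples} in Section \ref{construct}.

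\section{Preliminaries}\label{pre}

\subsection{Notation and basic identities}
We use orthonormal frames, with the sign convention that $R_{1212}$ is a sectional curvature. A comma denotes covariant differentiation. Put $S=Rc-\lambda g$. Then
\[
f_{i,j}=fS_{ij},\qquad \Delta f=-\lambda f,\qquad C_{ijk}=S_{ij,k}-S_{ik,j}.
\]
By Chru\'sciel \cite[Section 4]{Ch}, a vacuum static space has an atlas in which $g$ and $f$ are real analytic, including across $\{f=0\}$. In particular
\[
\mathcal U=\{f\neq0,\ \nabla f\neq0\}
\]
is open and dense in $M$.

\begin{lemma}\label{eigen}
On a vacuum static space, $C(\nabla f,\cdot,\cdot)=0$ if and only if $\nabla f$ is a Ricci-eigenvector on $\mathcal U$. This is the case if the curvature is radially harmonic.
\end{lemma}

\begin{proof}
Summing over repeated indices, the Ricci identity $f_{i,jk}-f_{i,kj}=f_lR_{lijk}$ gives $fC_{ijk}=f_lR_{lijk}+f_jS_{ik}-f_kS_{ij}$. Hence
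\[
f\,f_iC_{ijk}=f_j\,S_{ik}f_i-f_k\,S_{ij}f_i ,
\]
which proves the first assertion. The second follows from $C_{ijk}=C_{kji}-C_{jki}$.
\end{proof}

Let $g=ds^2+g_s$ on $I\times N$, with $I$ an interval, and let a prime denote $\partial/\partial s$. Define the shape operator $A$ by $g_s'=2g_s(A\cdot,\cdot)$, put $H=\tr A$, and let $Rc_s$ be the Ricci endomorphism of $g_s$. The Riccati, Codazzi and Gauss equations give
\begin{equation}\label{gauss}
\begin{gathered}
Rc(\partial_s,\partial_s)=-H'-|A|^2,\qquad Rc(\partial_s,\cdot)|_{TN}=\dv A-dH,\\
Rc|_{TN}=Rc_s-A'-HA,
\end{gathered}
\end{equation}
where $\dv$ and $d$ are taken on $(N,g_s)$. Let $f=f(s)$ be nowhere zero and let $\lambda$ be a constant. By \eqref{gauss}, the pair $(g,f)$ solves \eqref{static} with $R=(n-1)\lambda$ if and only if
\begin{gather}
f''+Hf'+\lambda f=0,\label{e1}\\
Rc_s=\lambda+A'+(H+f'/f)A,\label{e2}\\
\dv A=dH,\label{e3}\\
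H'+|A|^2=Hf'/f.\label{e4}
\end{gather}

We also need to know how the Ricci curvature changes when the vectors of a frame are rescaled by constants.

\begin{lemma}\label{scale}
Let $\{e_a\}$ be a local frame on a manifold $N$, with $[e_a,e_b]=\sum_c\gamma_{ab}^ce_c$. Given constants $x_a>0$, consider the metric for which the vectors $\tilde e_a=e_a/\sqrt{x_a}$ are orthonormal. Its Ricci tensor satisfies
\begin{equation}\label{ricx}
Rc(\tilde e_a,\tilde e_a)=\sum_b\frac{u_{ab}}{x_b}
+\frac14\sum_{b,c}\frac{x_a}{x_bx_c}(\gamma_{bc}^a)^2
-\frac12\sum_{b,c}\frac{x_c}{x_ax_b}(\gamma_{ab}^c)^2,
\end{equation}
where the $u_{ab}$ are functions on $N$ which do not depend on the constants.
\end{lemma}

\begin{proof}
Suppose first that all $x_a=1$. Inserting the Koszul formula $2\langle\nabla_{e_a}e_b,e_c\rangle=\gamma_{ab}^c-\gamma_{bc}^a+\gamma_{ca}^b$ into the definition of curvature gives
\begin{align*}
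Rc(e_a,e_a)={}&\sum_b\big(e_b\gamma_{ba}^a+e_a\gamma_{ab}^b\big)
-\sum_{b,c}\Big(\frac12\gamma_{ab}^c\gamma_{ac}^b+\gamma_{ca}^a\gamma_{cb}^b\Big)\\
&+\frac14\sum_{b,c}(\gamma_{bc}^a)^2-\frac12\sum_{b,c}(\gamma_{ab}^c)^2 .
\end{align*}
Now apply this to the frame $\{\tilde e_a\}$, whose structure functions are $\sqrt{x_c/(x_ax_b)}\,\gamma_{ab}^c$. The four terms on the right in the first line acquire the factors $1/x_b$, $1/x_a$, $1/x_a$ and $1/x_c$, and \eqref{ricx} follows.
\end{proof}

\subsection{The warping function and examples of Einstein nets}\label{exs}
For a positive function $h$, the left side of \eqref{h} is constant if and only if
\begin{equation}\label{h3}
h'''+m\frac{h'h''}{h}+\lambda h'=0,
\end{equation}
because its derivative is $2h$ times the left side of \eqref{h3}. In turn, \eqref{h3} holds if and only if
\begin{equation}\label{hc}
h^mh''+\frac{\lambda}{m+1}h^{m+1}=c_0
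\end{equation}
for a constant $c_0$. This is the equation studied by Kobayashi \cite{Ko}.

\smallskip
{\bf Example 1.} Let $n\geq4$, $m=n-2$ and $\lambda<0$. Choose constants $a_1,\dots,a_m$ with $\sum a_\alpha=0$ and $\sum a_\alpha^2=-\lambda$. On $N=\mathbb R\times\mathbb R^m$ put
\[
g_0=dz^2,\qquad g_1=\sum_\alpha e^{2a_\alpha z}dw_\alpha^2 .
\]
By \eqref{gauss}, $Rc(g_0+xg_1)=\lambda g_0$. The hypersurfaces $\{z=\text{const}\}$ are minimal but not totally geodesic. So $N$ is a nontrivial Einstein net of type $(\lambda,0)$, and it is complete because it is homogeneous. With $y=h^{(n-1)/2}$, equation \eqref{h} becomes $y''=-\frac R4y$. Up to a constant factor and an isometry of the $s$-line, its positive solutions on $\mathbb R$ are
\begin{equation}\label{hsol}
h=(\cosh\omega s)^{\frac{2}{n-1}}\quad\text{and}\quad h=e^{\frac{2\omega s}{n-1}},\qquad \omega=\tfrac12\sqrt{-R}.
\end{equation}
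Both give spaces of type (iii). Metrics of this kind are known in relativity. For $n=4$ they are time slices of the Sol black holes of Cadeau-Woolgar \cite{CW}; see Hervik \cite{He} for solvable horizons in higher dimensions.

\smallskip
{\bf Example 2.} The Ricci tensor is scale invariant, so exchanging $V_0$ and $V_1$ turns a net of type $(\lambda,\mu)$ into one of type $(\mu,\lambda)$. Example 1 therefore yields nontrivial nets of type $(0,\mu)$ with $\mu<0$. By Theorem \ref{local} below, they give incomplete vacuum static spaces with $R=0$ whose curvature is radially harmonic but not harmonic. Thus the last assertion of Theorem \ref{complete} requires completeness.

\section{The basic local structure under radially harmonic curvature}\label{basic}

Let $(M^n,g,f)$ be a vacuum static space on which $\nabla f$ is a Ricci-eigenvector. For $X\perp\nabla f$ we have $X|\nabla f|^2=2fS(\nabla f,X)=0$. Hence on $\mathcal U$ the function $|\nabla f|$ is locally constant along level sets, and the integral curves of $E_1=\nabla f/|\nabla f|$ are geodesics. Every point of $\mathcal U$ thus has a neighborhood $I\times N$, where $N=\{s=0\}$ is a connected piece of the level set through the point, on which
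\[
g=ds^2+g_s,\qquad f=f(s),\qquad ff'\neq0 .
\]
We put $B=A/f$. The indices $a,b,c$ refer to directions tangent to the level sets, and a semicolon denotes the covariant derivative of $g_s$.

\begin{lemma}\label{cotton}
In such a neighborhood,
\begin{equation}\label{C}
C_{1jk}=0,\qquad C_{ab1}=f'(B'+fB^2)_{ab},\qquad C_{abc}=f'(B_{ab;c}-B_{ac;b}).
\end{equation}
In particular, \eqref{rad} holds there if and only if $B'=-fB^2$.
\end{lemma}

\begin{proof}
The first identity is Lemma \ref{eigen}. By \eqref{static}, $S_{11}=f''/f$, $S_{1a}=0$ and $S_{ab}=f'B_{ab}$. Since $\nabla_XE_1=fBX$ for $X\in TN$, we obtain
\[
S_{ab,1}=(f''B+f'B')_{ab},\quad S_{a1,b}=(f''B-ff'B^2)_{ab},\quad S_{ab,c}=f'B_{ab;c}.
\]
Here $\nabla_{E_1}B=B'$ because $B$ commutes with $A$. The lemma follows.
\end{proof}

Following Kim \cite[Section 3]{Kim}, we use $t=\int_0^sf$ as a new variable. A dot denotes $d/dt$. Set
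\[
F(t)=f^2,\qquad B_0=B|_{s=0},\qquad v(t)=\det(1+tB_0).
\]

\begin{lemma}\label{structure}
Suppose that the curvature is radially harmonic. Then the eigenvalues of $B_0$ are constant on $N$, and
\begin{equation}\label{gt}
B=B_0(1+tB_0)^{-1},\qquad g_s=g_N\big((1+tB_0)^2\cdot,\cdot\big),
\end{equation}
where $g_N$ is the metric induced on $N$. Moreover $\dv B_0=0$ on $(N,g_N)$, and
\begin{gather}
\frac{d}{dt}(v\dot F)=-2\lambda v,\label{F}\\
Rc_s=\lambda+B\Big(\dot F+F\Big(\frac{\dot v}{v}-B\Big)\Big).\label{Rt}
\end{gather}
\end{lemma}

\begin{proof}
We have $\dot B=-B^2$ by Lemma \ref{cotton}, and $\dot g_s=2g_s(B\cdot,\cdot)$. Integration gives \eqref{gt}. By \eqref{e1}, $H$ depends only on $s$. So $\tr B=\sum_{j\geq0}(-t)^j\tr B_0^{j+1}$ depends only on $t$. Hence all the traces $\tr B_0^j$ are constant, and so are the eigenvalues. Equation \eqref{e3} gives $\dv B_0=0$. Finally,
\[
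f'=\tfrac12\dot F,\qquad f''=\tfrac12f\ddot F,\qquad H=f\dot v/v,\qquad A'=f'B-FB^2,
\]
and substitution in \eqref{e1} and \eqref{e2} gives \eqref{F} and \eqref{Rt}.
\end{proof}

\section{The case with at least two distinct nonzero principal curvatures}\label{two}

We show that this case is impossible. Under harmonic curvature the corresponding statement is the central step of \cite{Li} and \cite{Kim}, and the idea of comparing rational functions of $t$ is taken from \cite{Kim}. Both papers use the Codazzi equation for $Rc$ along the level sets, which makes the eigendistributions of $B_0$ integrable with totally geodesic leaves in $N$. That equation is not available here, and it fails in Example 1. We use instead only the parity of the orders of certain poles.

\begin{theorem}\label{onlyone}
On a vacuum static space with radially harmonic curvature, the operator $B_0$ has at most one distinct nonzero eigenvalue.
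\end{theorem}

\begin{proof}
Suppose that $B_0$ has $k\geq2$ distinct nonzero eigenvalues $\xi_1,\dots,\xi_k$, with eigendistributions $V_i$ of rank $m_i$. Zero may be a further eigenvalue. Put $t_i=-1/\xi_i$, and number the eigenvalues so that $t_1<\dots<t_k$. Then $B$ acts on $V_i$ as $\beta_i=1/(t-t_i)$, and
\[
v=\prod_{i}(1+\xi_it)^{m_i},\qquad \frac{\dot v}{v}=\sum_im_i\beta_i .
\]
By \eqref{F},
\begin{equation}\label{Q}
\dot F=Q/v,\qquad\text{where $Q$ is a polynomial with }\dot Q=-2\lambda v .
\end{equation}
We have $Q\not\equiv0$ because $f'\neq0$. By \eqref{Rt}, $Rc_s$ acts on $V_l$ as
\begin{equation}\label{rl}
r_l=\lambda+\beta_l\Big(\dot F+F\Big(\frac{\dot v}{v}-\beta_l\Big)\Big).
\end{equation}

\smallskip
\noindent{\bf Step 1.} {\it The functions $r_l$ and $F$ are rational in $t$. If $i\neq l$, then a pole of $r_l$ at $t_i$ has order $1$, $2$ or $4$.}

Choose a local $g_N$-orthonormal frame $\{e_a\}$ of eigenvectors of $B_0$, and fix a point of $N$. By \eqref{gt}, $g_s$ is the metric of Lemma \ref{scale} with $x_a=(1+\xi_jt)^2$ for $e_a\in V_j$, and $x_a=1$ for $e_a\in\ker B_0$. Take $e_a\in V_l$. Then \eqref{ricx} expresses $r_l$ as a rational function of $t$. Since $x_a(t_i)\neq0$, we have near $t_i$
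\[
r_l=\frac14\,\frac{(1+\xi_lt)^2}{(1+\xi_it)^4}\sum_{e_b,e_c\in V_i}(\gamma_{bc}^a)^2+O\big((t-t_i)^{-2}\big).
\]
The order of the pole is $4$ if the sum is nonzero, and at most $2$ otherwise.

The coefficient of $F$ in \eqref{rl} has a pole at $t_i$, so it is not identically zero. As $r_l$ and $\dot F$ are rational, so is $F$. From now on we read \eqref{Q} and \eqref{rl} as identities between rational functions on the whole $t$-line.

\smallskip
\noindent{\bf Step 2.} {\it If $Q(t_i)\neq0$, then $m_i$ is even.}

Put $\tau=t-t_i$. In this case $\dot F$ has a pole of order exactly $m_i$ at $t_i$. Since $F$ is rational, $m_i\geq2$ and $F=b\tau^{1-m_i}+O(\tau^{2-m_i})$ for some $b\neq0$. For $l\neq i$, \eqref{rl} gives
\[
r_l=\frac{(1-m_i)b+m_ib}{t_i-t_l}\,\tau^{-m_i}+O(\tau^{1-m_i}).
\]
So $r_l$ has a pole of order exactly $m_i$. By Step 1, $m_i=2$ or $m_i=4$.

\smallskip
\noindent{\bf Step 3.} {\it $Q(t_1)=Q(t_k)=0$.}

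By \eqref{Q}, $(Q-Q(t_1))/v$ is regular at $t_1$. The derivative of a rational function has no residues, so
\[
0=\operatorname{Res}_{t_1}\dot F=Q(t_1)\operatorname{Res}_{t_1}(1/v).
\]
With $\tau=t-t_1$, the function $1/v$ is a nonzero constant multiple of
\[
\tau^{-m_1}\prod_{j=2}^k\Big(1-\frac{\tau}{t_j-t_1}\Big)^{-m_j}.
\]
Every Taylor coefficient of the product is positive, because $k\geq2$ and $t_j>t_1$. Hence $\operatorname{Res}_{t_1}(1/v)\neq0$ and $Q(t_1)=0$. The same argument with $\tau=t_k-t$ gives $Q(t_k)=0$.

\smallskip
Now let $j>1$ be the smallest index with $Q(t_j)=0$. By Step 2, $m_i$ is even for $1<i<j$, so $v$ does not change sign on $[t_1,t_j]$. From
\[
0=Q(t_j)-Q(t_1)=-2\lambda\int_{t_1}^{t_j}v\,dt
\]
we get $\lambda=0$. Then $Q$ is constant, so $Q\equiv Q(t_1)=0$, a contradiction.
\end{proof}

\section{The case with at most one nonzero principal curvature}\label{one}

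For an Einstein net, let $\II_0$ and $\II_1$ be the second fundamental forms of the leaves of $V_0$ and $V_1$, with norms taken in $g_N=g_0+g_1$. The net is trivial if and only if both vanish.

\subsection{The local classification}

\begin{lemma}\label{model}
Let $N^{n-1}$ be an Einstein net of type $(\lambda,\mu)$ with $m=\operatorname{rank}V_1\geq1$. Let $h$ be a positive solution of \eqref{h} on an interval $I$ with $h''\not\equiv0$, and let $c\neq0$. Then
\begin{equation}\label{gmodel}
g=ds^2+g_0+h^2(s)g_1,\qquad f=ch'
\end{equation}
is a vacuum static space on $I\times N$ with $R=(n-1)\lambda$ and radially harmonic curvature. Moreover,
\begin{equation}\label{normC}
|C|^2=2\Big(\frac{h''}{h}\Big)^2\Big(|\II_1|^2+\frac{|\II_0|^2}{h^2}\Big),\qquad
|C(\cdot,\cdot,S\,\cdot)|^2=\frac12\Big(\frac{h''}{h}\Big)^2|C|^2 .
\end{equation}
In particular, the curvature is harmonic if and only if the net is trivial.
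\end{lemma}

\begin{proof}
Since $h$ is analytic, it suffices to work where $h'h''\neq0$. Let $P$ be the projection of $TN$ onto $V_1$. Then $A=(h'/h)P$ and $H=mh'/h$. Equations \eqref{e1} and \eqref{e2} follow from \eqref{h3}, \eqref{net} and \eqref{h}, and both sides of \eqref{e4} equal $mh''/h$. In an adapted orthonormal frame,
\begin{equation}\label{divP}
\dv P=\sum_{e_b\in V_1}(\nabla_{e_b}e_b)^{V_0}-\sum_{e_b\in V_0}(\nabla_{e_b}e_b)^{V_1}.
\end{equation}
Both sums vanish for $g_N$, by minimality. Since $\langle\nabla_{e_b}e_b,e_a\rangle=\gamma_{ab}^b$, they still vanish after $g_1$ is multiplied by a constant. This gives \eqref{e3}. Finally $B=P/(ch)$ satisfies $B'=-fB^2$, so \eqref{rad} holds by Lemma \ref{cotton}.

By \eqref{C}, the only components of $C$ left are $C_{abc}=(h''/h)(P_{ab;c}-P_{ac;b})$. Let $X,X'$ be sections of $V_0$ and $Z,Z'$ sections of $V_1$. With respect to $g_s$, for every $Y\in TN$,
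\[
(\nabla_YP)(X,X')=(\nabla_YP)(Z,Z')=0,\qquad(\nabla_YP)(Z,X)=\langle\nabla_YZ,X\rangle .
\]
Integrability gives $C(X,Z,Z')=C(Z,X,X')=0$. Up to the skew-symmetry in the last two arguments, the only components which can be nonzero are therefore
\[
C(Z,X,Z')=\frac{h''}{h}\langle\nabla_{Z'}Z,X\rangle,\qquad
C(X,Z,X')=-\frac{h''}{h}\langle\nabla_{X'}X,Z\rangle .
\]
Replacing $g_1$ by $h^2g_1$ leaves $|\II_1|^2$ unchanged and divides $|\II_0|^2$ by $h^2$. This proves the first formula in \eqref{normC}. In each of the components above, exactly one of the last two arguments lies in $V_1$. Since $S=(h''/h)P$ on $TN$, the second formula follows.
\end{proof}

\begin{theorem}\label{local}
A vacuum static space $(M^n,g,f)$, not necessarily complete, has radially harmonic curvature if and only if each point of $\mathcal U$ has a neighborhood $I\times N$ on which one of the following holds.

\smallskip
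{\rm (i)} $g=ds^2+g_N$ with $Rc(g_N)=\lambda g_N$, and $f=f(s)$ with $f''=-\lambda f$.

\smallskip
{\rm (ii)} $g$ and $f$ are given by \eqref{gmodel}, with $N$ and $h$ as in Lemma \ref{model}.
\end{theorem}

\begin{proof}
In case (i) the Ricci tensor is parallel, and case (ii) is covered by Lemma \ref{model}. As $\mathcal U$ is dense, the condition is sufficient.

Conversely, assume \eqref{rad} and take a neighborhood as in Section \ref{basic}. If $B_0=0$, then \eqref{gt}, \eqref{Rt} and \eqref{e1} give (i). Otherwise Theorem \ref{onlyone} shows that $B_0=\xi P$, where $\xi\neq0$ is a constant and $P$ is the orthogonal projection onto a distribution $V_1$ of rank $m\geq1$. Put $V_0=\ker P$ and $h=1+\xi t$. Then \eqref{gt} gives \eqref{gmodel} with $c=1/\xi$, and $h''=\xi f'\neq0$. Equation \eqref{e1} becomes \eqref{h3}, so \eqref{h} holds for some constant $\mu$. Equation \eqref{e2} then reads
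\[
Rc(g_0+h^2g_1)=\lambda g_0+\mu g_1 .
\]
Since $h'\neq0$, this is \eqref{net} for all $x$ in an open interval. The components of $Rc(g_0+xg_1)$ are rational in $x$, so \eqref{net} holds for all $x>0$.

Now apply \eqref{ricx} to $g_0+xg_1$. For $e_a\in V_0$ the left side is $\lambda$, while the coefficient of $x^{-2}$ on the right is $\frac14\sum_{e_b,e_c\in V_1}(\gamma_{bc}^a)^2$. Hence $V_1$ is integrable. For $e_a\in V_1$ the left side is $\mu/x$, while the coefficient of $x$ on the right is $\frac14\sum_{e_b,e_c\in V_0}(\gamma_{bc}^a)^2$. Hence $V_0$ is integrable. Finally $\dv P=0$ by Lemma \ref{structure}, so all leaves are minimal by \eqref{divP}.
\end{proof}

\subsection{Complete Einstein nets}
Along a leaf, the net equations form an Einstein equation coupled to a harmonic map. This system is familiar from dimensional reduction (cf.\ \cite{Lo}), and the usual Bochner argument applies to it.

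\begin{lemma}\label{rigid}
A complete Einstein net of type $(\lambda,\mu)$ with $\lambda\geq0$ and $\mu\geq0$ is trivial.
\end{lemma}

\begin{proof}
We may assume that $V_0$ and $V_1$ are both nonzero. By the symmetry noted in Example 2, it is enough to show that $\lambda\geq0$ implies $\II_1=0$.

Since both distributions are integrable, there are local coordinates $(z^i,w^\alpha)$ with
\[
g_0=E_{ij}(z,w)\,dz^idz^j,\qquad g_1=G_{\alpha\beta}(z,w)\,dw^\alpha dw^\beta .
\]
Minimality says that $\det E$ does not depend on $w$ and $\det G$ does not depend on $z$. Give the space of positive definite matrices the metric $\sigma=\frac14\tr\big((G^{-1}dG)^2\big)$, which has nonpositive sectional curvature. On a leaf $L_0$ of $V_0$, the matrix $G$ is a locally defined map into this space. Its tension field is
\[
\tau(G)=\Delta_{L_0}G-E^{ij}\,\partial_iG\,G^{-1}\partial_jG .
\]
In the same way, regard $E$ as a map on a leaf $L_1$ of $V_1$.

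The mixed Christoffel symbols of $g_0+xg_1$ which enter its Ricci tensor on $V_0$ are
\[
\Gamma_{ij}^\alpha=-\tfrac1{2x}G^{\alpha\beta}\partial_\beta E_{ij},\quad
\Gamma_{i\alpha}^j=\tfrac12(E^{-1}\partial_\alpha E)^j_i,\quad
\Gamma_{i\beta}^\alpha=\tfrac12(G^{-1}\partial_iG)^\alpha_\beta .
\]
Insert them into the coordinate formula
\[
R_{ij}=\delta^{-1}\partial_J(\delta\,\Gamma^J_{ij})-\partial_i\partial_j\log\delta-\Gamma^J_{iK}\Gamma^K_{jJ},\qquad \delta=\sqrt{\det E\det G},
\]
where $J,K$ run over all coordinates, and use minimality. Together with the symmetric computation on $V_1$, this gives
\begin{align*}
Rc(g_0+xg_1)|_{V_0}&=Rc_{L_0}-G^*\sigma-\tfrac1{2x}\tau(E),\\
Rc(g_0+xg_1)|_{V_1}&=Rc_{L_1}-E^*\sigma-\tfrac x2\tau(G).
\end{align*}
By \eqref{net} the left sides do not depend on $x$. So $G$ is a harmonic map on $L_0$, and
\[
Rc_{L_0}=\lambda g_0+G^*\sigma\geq0 .
\]

The energy density $e=\tr G^*\sigma$ equals $|\II_1|^2$, so it is defined on all of $L_0$. Let $m_0=\dim L_0$. The Bochner formula for harmonic maps into nonpositively curved spaces \cite{ES} yields
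\[
\tfrac12\Delta_{L_0}e\geq\langle Rc_{L_0},G^*\sigma\rangle\geq|G^*\sigma|^2\geq e^2/m_0 .
\]
The function $\psi=(1+e)^{-1/2}$ takes values in $(0,1]$ and therefore satisfies
\[
(1-\psi^2)^2=\psi^4e^2\leq\tfrac{m_0}2\psi^4\Delta_{L_0}e=m_0\big(3|\nabla\psi|^2-\psi\Delta_{L_0}\psi\big).
\]
The leaf $L_0$ is complete because $N$ is, and its Ricci curvature is bounded below. By the Omori-Yau principle \cite{Yau} there is a sequence in $L_0$ along which $\psi\to\inf\psi$, $|\nabla\psi|\to0$ and $\liminf\Delta_{L_0}\psi\geq0$. Hence $\inf\psi=1$, that is, $e\equiv0$.
\end{proof}

\section{The global structure of complete spaces}\label{global}

\begin{proof}[Proof of Theorem \ref{complete}]
In type (i) the tensor $S$ is parallel, equal to $-\frac\lambda rg$ on the first factor and zero on the second. So \eqref{static} holds and $C=0$. The converse assertions for types (ii) and (iii) follow from Lemma \ref{model}.

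For the direct assertion we may assume that $M$ is simply connected. By Sard's theorem, $f$ attains a nonzero regular value. Let $N\subset\mathcal U$ be a connected component of the corresponding level set. It is a closed subset of $M$, hence complete. Define the analytic map
\[
\Phi:\mathbb R\times N\to M,\qquad\Phi(s,y)=\exp_y(sE_1).
\]
The values of $f$ and $|\nabla f|$ and the eigenvalues of $B_0$ are constant on $N$.

If $B_0=0$, then $Rc(g_N)=\lambda g_N$. Near $\{0\}\times N$ we have $\Phi^*g=ds^2+g_N$, and $f\circ\Phi$ is a function of $s$ with $f''=-\lambda f$. By analyticity this holds on $\mathbb R\times N$. A local isometry from a complete manifold is a covering, so $\Phi$ is an isometry. This is type (i) with $r=1$.

Now let $B_0=\xi P\neq0$. The proof of Theorem \ref{local} makes $N$ an Einstein net. The function $h$ is the same near all points of $N$, since it solves \eqref{h3} with $h(0)=1$, $h'(0)=\xi f|_N$ and $h''(0)=\xi|\nabla f|\big|_N\neq0$. Let $I$ be the maximal interval on which this solution exists and is positive. By analyticity in $s$,
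\begin{equation}\label{Phi}
\Phi^*g=ds^2+g_0+h^2g_1,\qquad f\circ\Phi=ch'\qquad\text{on }I\times N .
\end{equation}

\smallskip
\noindent{\bf Case I.} $I=\mathbb R$.

The metric \eqref{Phi} is complete, so $\Phi$ is again an isometry. If the net is trivial, then $N=N_0\times N_1$ by the de Rham theorem, and $M$ is of type (ii).

Suppose $\lambda\geq0$. Then \eqref{h} gives $2hh''\leq\mu$. A positive function on $\mathbb R$ cannot be strictly concave, so $\mu\geq0$, and the net is trivial by Lemma \ref{rigid}. Thus a nontrivial net forces $R<0$, and then $M$ is of type (iii).

\smallskip
\noindent{\bf Case II.} $I$ has a finite endpoint $s_*$.

Fix $y\in N$. Since $ch'(s)=f(\Phi(s,y))$, the function $h$ extends smoothly across $s_*$. By maximality of $I$ we have $h(s_*)=0$. Letting $s\to s_*$ in \eqref{hc} gives $c_0=0$. Hence
\[
h''=-\kappa h,\qquad\kappa=\frac{\lambda}{m+1},
\]
and $\kappa\neq0$ because $h''(0)\neq0$. It follows that $h''(s_*)=0$ and $h'(s_*)\neq0$. By \eqref{Phi} and continuity, $\nabla f=0$ and $f\neq0$ at the point $\Phi(s_*,y)$.

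Differentiating \eqref{rad} gives
\[
f\,C_{ijk}S_{kl}=-C_{ijk,l}f_k ,
\]
so $C(\cdot,\cdot,S\,\cdot)$ vanishes at $\Phi(s_*,y)$. On the other hand, by \eqref{normC} its squared norm at $\Phi(s,y)$, for $s\in I$, is
\[
\kappa^4\big(|\II_1|^2(y)+h(s)^{-2}|\II_0|^2(y)\big).
\]
Letting $s\to s_*$ shows that $\II_0$ and $\II_1$ vanish at $y$. As $y$ was arbitrary, the net is trivial.

Near $N$, the metric $g$ is therefore locally the product of $ds^2+h^2g_1$ and $g_0$. The endomorphism $S$ equals $-\kappa$ on the first factor and $0$ on the second. Thus $\nabla S=0$ and $S(\nabla f)=-\kappa\nabla f$ hold on an open set, and by analyticity on all of $M$. The de Rham theorem gives $M=M_1^{m+1}\times N_0$, where $Rc(g_0)=\lambda g_0$ and $f$ is a function on $M_1$ with $\Hess f=-\kappa fg$.

By the theorems of Obata \cite{Ob} and Tashiro \cite{Ta}, a complete manifold of dimension at least two is the simply connected space form of curvature $\kappa\neq0$ if it carries a nonconstant solution of this equation with a critical point. So $M$ is of type (i) with $r=m+1$.
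\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
Since $\Delta f=-\lambda f$ and $f$ is not constant, $\lambda>0$. By Theorem \ref{complete} the curvature is harmonic and the universal cover is of type (i) or (ii). In type (ii), the constant $c_0$ in \eqref{hc} is positive, since otherwise $h$ would be strictly concave. Then \eqref{hc} has the form $h''=-W_h(h)$, where the potential $W$ is strictly convex on $(0,\infty)$ and tends to infinity at both ends. So $h$ is periodic. Evaluating \eqref{h} at a minimum of $h$ gives $\mu>0$, whence $m\geq2$. The Einstein factors are compact by Myers' theorem.
\end{proof}

\begin{theorem}\label{four}
Type {\rm (iii)} of Theorem \ref{complete} does not occur for $n=3$. For $n=4$ and given $R<0$, the simply connected spaces of this type are $\mathbb R^4$ with the two metrics
\[
ds^2+dz^2+h^2(s)\big(e^{2az}dw_1^2+e^{-2az}dw_2^2\big),\qquad a=\sqrt{-R/6},
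\]
where $h$ is given by \eqref{hsol}.
\end{theorem}

\begin{proof}
One-dimensional minimal leaves are geodesics, so every two-dimensional net is trivial. Consider a nontrivial three-dimensional net, and assume first that $V_0$ has rank one. Locally $g_N=dz^2+G_z$, and the shape operator $K$ of the surfaces $\{z=\text{const}\}$ is trace-free. Applying \eqref{gauss} to $dz^2+xG_z$ for all $x>0$, we find
\[
|K|^2=-\lambda,\qquad\dv K=0,\qquad\partial_zK=0,\qquad Rc(G_z)=\mu G_z .
\]
So $K$ has constant eigenvalues $\pm a$ with $2a^2=-\lambda$, and $a\neq0$ by nontriviality. By \eqref{divP}, applied on each surface, both eigenline fields of $K$ are geodesic, hence parallel. Thus the surfaces are flat, $\mu=0$, and $G_z=e^{2az}dw_1^2+e^{-2az}dw_2^2$ in suitable coordinates.

If instead $V_1$ has rank one, the same argument gives $\lambda=0$, which is excluded in type (iii). So $N$ is locally isometric to the net of Example 1. Being complete, analytic and simply connected, it is globally isometric to it. The isometry respects the splittings, since they are given by the Ricci-eigenspaces. The possible functions $h$ were found in Example 1.
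\end{proof}

\section{Compact spaces on which $\nabla f$ is a Ricci-eigenvector}\label{construct}

In this section we prove Theorem \ref{examples}. We perturb the Schwarzschild-de Sitter solutions, starting from each of their two horizons, and match the two perturbations at a critical point of $f$.

Let $d=p+q$, so that $4\leq d\leq8$. Scale the metrics $g_1$, $g_2$ of $N_1^p$, $N_2^q$ to have Einstein constant $d-1$, and put $\lambda=d+1$. We look for solutions
\[
g=ds^2+e^{2\alpha(s)}g_1+e^{2\beta(s)}g_2,\qquad f=f(s).
\]
For such metrics $\partial_s$ is a Ricci-eigenvector and \eqref{e3} holds automatically. With $v=e^{p\alpha+q\beta}$, equations \eqref{e1} and \eqref{e2} read
\begin{equation}\label{sys}
\begin{gathered}
(vf')'=-\lambda vf,\\
(fv\alpha')'=fv\big((d-1)e^{-2\alpha}-\lambda\big),\qquad
(fv\beta')'=fv\big((d-1)e^{-2\beta}-\lambda\big).
\end{gathered}
\end{equation}
This system is invariant under translations and reflections of $s$, and under multiplication of $f$ by a constant. Let $R_s=(d-1)(pe^{-2\alpha}+qe^{-2\beta})$ be the scalar curvature of $g_s$. By the trace of \eqref{e2}, the remaining equation \eqref{e4} is equivalent to
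\begin{equation}\label{con}
\mathcal E:=H^2-|A|^2+2Hf'/f-R_s+\lambda d=0 .
\end{equation}

\begin{lemma}\label{ivp}
For each $(\alpha_0,\beta_0)\in\mathbb R^2$, the system \eqref{sys} has a unique analytic solution near $s=0$ such that $\alpha$ and $\beta$ are even, $f$ is odd, $\alpha(0)=\alpha_0$, $\beta(0)=\beta_0$ and $f'(0)=1$. It depends smoothly on $(\alpha_0,\beta_0)$. It satisfies \eqref{con} for $s\neq0$, as long as it is continued with $f\neq0$.
\end{lemma}

\begin{proof}
Write $f=s\phi$ and $v_0=e^{p\alpha_0+q\beta_0}$. The problem is equivalent to
\begin{align*}
\alpha(s)&=\alpha_0+\int_0^s\frac{1}{y\,\phi v}\int_0^yz\,\phi v\big((d-1)e^{-2\alpha}-\lambda\big)\,dz\,dy,\\
\phi(s)&=\frac1s\int_0^s\frac1v\Big(v_0-\lambda\int_0^yz\,\phi v\,dz\Big)dy,
\end{align*}
together with the analogous equation for $\beta$. Consider triples of even holomorphic functions on the disc $|s|<\delta$, real on the real axis, with
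\[
|\alpha-\alpha_0|\leq\delta,\qquad|\beta-\beta_0|\leq\delta,\qquad|\phi-1|\leq\tfrac12 .
\]
The right sides are again even, and they differ from $\alpha_0$, $\beta_0$ and $1$ by $O(\delta^2)$, $O(\delta^2)$ and $O(\delta)$. They define a map with Lipschitz constant $O(\delta)$ for the norm $\sup|\alpha|+\sup|\beta|+\delta\sup|\phi|$. These estimates are locally uniform in $(\alpha_0,\beta_0)$. For small $\delta$, the contraction principle with parameters gives existence, uniqueness and smooth dependence.

Put $\ell=f'/f$ and $\zeta=H+\ell$, so that $\mathcal E=\zeta^2-|A|^2-\ell^2-R_s+\lambda d$. From \eqref{sys},
\[
A'=Rc_s-\lambda-\zeta A,\qquad\ell'=-\lambda-\zeta\ell,\qquad\zeta'=R_s-(d+1)\lambda-\zeta^2 .
\]
Also $R_s'=-2\tr(A\,Rc_s)$. These give $\mathcal E'=-2\zeta\mathcal E$, so $f^2v^2\mathcal E$ is constant. It tends to zero as $s\to0$.
\end{proof}

Introduce $r>0$ and $u$ by $\alpha=\log r+qu$ and $\beta=\log r-pu$. Then $v=r^d$, and \eqref{sys} implies
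\begin{equation}\label{u}
(fr^du')'=\frac{d-1}{d}fr^{d-2}\big(e^{-2qu}-e^{2pu}\big).
\end{equation}
At a point where $f'=0$, the constraint \eqref{con} becomes
\begin{equation}\label{con0}
(d-1)(r'/r)^2=pq\,(u')^2+R_s/d-\lambda .
\end{equation}
At such a point $|r'|$ is therefore determined by $r$, $u$ and $u'$.

We next recall the Schwarzschild-de Sitter solutions, for which $u\equiv0$. For $0<\rho<\rho_*:=\sqrt{(d-1)/(d+1)}$ let
\[
F_\rho(r)=1-r^2-\frac{2\rho^{d+1}}{d-1}\,r^{1-d}.
\]
The only critical point of $F_\rho$ on $(0,\infty)$ is a positive maximum at $r=\rho$, and $F_\rho$ has two simple zeros $r_-(\rho)<\rho<r_+(\rho)$. Since $\partial_\rho F_\rho<0$, the functions $r_\pm(\rho)$ have nowhere vanishing derivative. Also $r_+(\rho)\to1$ as $\rho\to0$.

By uniqueness, the solution in Lemma \ref{ivp} with initial value $(r,u)=(r_\pm(\rho),0)$ is given by
\[
u\equiv0,\qquad r''=\rho^{d+1}r^{-d}-r,\qquad(r')^2=F_\rho(r),\qquad f=r'/r''(0).
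\]
We follow it in the direction $s>0$ for the sign $-$, and in the direction $s<0$ for the sign $+$, up to the first zero of $f'$. We call this zero the {\it turning point}. There $r=\rho$, $r'>0$ and $f''=-\lambda f\neq0$. Hence the solution with initial value $(r,u)=(r_0,\varepsilon)$ near $(r_\pm(\rho),0)$ also has a turning point, which depends smoothly on $(r_0,\varepsilon)$.

Let $\psi_\pm=\partial u/\partial\varepsilon$ at $(r_0,\varepsilon)=(r_\pm(\rho),0)$. Then $\psi_\pm(0)=1$ and $\psi_\pm'(0)=0$. Linearizing \eqref{u} and using $r$ as the variable, we see that $\psi_\pm$ solves
\begin{equation}\label{lin}
\big(r^dF_\rho\,\psi_r\big)_r+2(d-1)r^{d-2}\psi=0 .
\end{equation}
So the vector $(\psi_\pm,\psi_\pm')$ does not vanish between $s=0$ and the turning point, endpoints included. Choose its polar angle continuously, with value $0$ at $s=0$, and let $\theta_\pm(\rho)$ be the value at the turning point. The function $\Theta=\theta_+-\theta_-$ is continuous on $(0,\rho_*)$.

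\begin{lemma}\label{osc}
$\Theta(\rho)\to\infty$ as $\rho\to0$.
\end{lemma}

\begin{proof}
At a zero of $\psi_\pm$ the $s$-derivative of the polar angle is $-1$. So, as $s$ increases, the angle crosses odd multiples of $\pi/2$ only downwards. It follows that $\theta_-<\pi/2$. It also follows that $\theta_+\geq(k-\frac12)\pi$ if $\psi_+$ has $k$ zeros with $\rho<r<r_+(\rho)$.

On that interval $0<F_\rho<1$. The equation obtained from \eqref{lin} by replacing $F_\rho$ with $1$ has the solution
\[
r^{-\frac{d-1}2}\sin(\nu\log r),\qquad\nu=\tfrac12\sqrt{(d-1)(9-d)}>0 .
\]
By the Sturm-Picone comparison theorem, $\psi_+$ vanishes between any two zeros of this function in $(\rho,r_+(\rho))$. Since $r_+(\rho)/\rho\to\infty$, we get $k\to\infty$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By Lemma \ref{osc} there are an interval $J=[\rho_1,\rho_2]\subset(0,\rho_*)$ and an integer $j$ with
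\begin{equation}\label{ivt}
\Theta(\rho_2)<2\pi j<\Theta(\rho_1).
\end{equation}

For $\varepsilon=0$, the value of $r$ at the turning point, as a function of $r_0$, is the inverse of $\rho\mapsto r_\pm(\rho)$. By the implicit function theorem and the compactness of $J$, for $\rho\in J$ and small $|\varepsilon|$ we can choose $r_0=r_0^\pm(\rho,\varepsilon)$ smoothly so that $r=\rho$ at the turning point. Since $u\equiv0$ whenever $\varepsilon=0$, at the turning point we have
\[
(u,u')=\varepsilon Z_\pm(\rho,\varepsilon),
\]
where $Z_\pm$ is smooth and $Z_\pm(\rho,0)=(\psi_\pm,\psi'_\pm)\neq0$.

The function $\varepsilon\mapsto\varepsilon|Z_\pm(\rho,\varepsilon)|$ has positive derivative at $0$. So for some $\eta_0>0$ there are continuous functions $\varepsilon_\pm(\rho,\eta)\geq0$ on $J\times[0,\eta_0]$ with
\[
\varepsilon_\pm|Z_\pm(\rho,\varepsilon_\pm)|=\eta,\qquad\varepsilon_\pm(\rho,0)=0 .
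\]
The angle from $Z_-(\rho,\varepsilon_-)$ to $Z_+(\rho,\varepsilon_+)$ has a continuous determination $\Theta(\rho,\eta)$ with $\Theta(\rho,0)=\Theta(\rho)$. By \eqref{ivt}, for each small $\eta>0$ there is $\rho\in J$ with $\Theta(\rho,\eta)=2\pi j$.

For this $(\rho,\eta)$, the two solutions have the same values of $r$, $u$ and $u'$ at their turning points, and $|(u,u')|=\eta$ there. Both have $r'>0$ there, so the values of $r'$ agree by \eqref{con0}. Translate the second solution so that the turning points coincide at some $s_0$, and multiply its lapse by a constant so that the values of $f$ agree. The two solutions then have the same Cauchy data at $s_0$, which is a regular point of \eqref{sys}. They form a single solution on an interval $[0,L]$.

At both ends of $[0,L]$, the functions $\alpha$, $\beta$ are even and $f$ is odd. Reflection extends them to a smooth $2L$-periodic solution of \eqref{sys}, which satisfies \eqref{con} where $f\neq0$. We obtain a vacuum static space on $\mathbb S^1\times N_1\times N_2$. It satisfies $C(\nabla f,\cdot,\cdot)=0$ by Lemma \ref{eigen}.

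Suppose that its curvature were radially harmonic. For small $\eta$, both principal curvatures $\alpha'=r'/r+qu'$ and $\beta'=r'/r-pu'$ are positive near $s_0$. Also $ff'\neq0$ near $s_0$ for $s\neq s_0$. Theorem \ref{onlyone} then gives $\alpha'=\beta'$, that is, $u'\equiv0$ near $s_0$. By \eqref{u}, $u\equiv0$ there as well. This contradicts $|(u,u')|(s_0)=\eta>0$.

Taking spheres for $N_1$ and $N_2$ covers the dimensions $5\leq n\leq9$. For $n\geq10$, take the Riemannian product of a five-dimensional example with a round sphere $\mathbb S^{n-5}$ of Einstein constant $\lambda$. It satisfies \eqref{static} with the same $f$ and $\lambda$, and its Cotton tensor is the pull-back of that of the first factor.
\end{proof}

\end{document}
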